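\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\om}{{\omega}}
\newcommand{\ka}{{\kappa}}
\newcommand{\ga}{{\gamma}}
\newcommand{\De}{{\Delta}}
\newcommand{\NI}{{\noindent}}
\newcommand{\MS}{{\medskip}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{An elementary proof of the finiteness of toric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borisov and McDuff showed that the integral cohomology ring, the symplectic class and the first two Chern classes determine a toric symplectic manifold up to finitely many possibilities. Their argument rests on the Hodge index theorem. We give a short proof that uses no Hodge theory, no inequality for mixed volumes and no induction on dimension. The positive definite form that is needed is written down as a sum of squares, by following finitely many line segments through the normal fan of one moment polytope.
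\end{abstract}
\maketitle

\section{Introduction}

Masuda and Suh \cite{MS} asked how much of a toric manifold can be recovered from its cohomology. The ring alone does not suffice: Fu--Gong--Ivanov--Li \cite{FGIL} have recently shown that it need not even determine the homotopy type. In the symplectic setting one can supply more data and ask for less.

\begin{quest}
Which cohomological data determine a toric symplectic manifold up to finitely many possibilities?
\end{quest}

Here a {\it toric symplectic manifold} $(M,\om,T)$ is a closed connected symplectic manifold of dimension $2n\ge 2$ with an effective Hamiltonian action of an $n$-torus $T$. Let $\ft$ be the Lie algebra of $T$ and $\ft_\Z$ its integral lattice. The image of the moment map $\Phi:M\to\ft^*$ is a polytope
$$
\De=\bigl\{\xi\in\ft^*:\langle\eta_i,\xi\rangle\le\ka_i,\ i=1,\dots,N\bigr\},
$$
whose facets $F_i$ have primitive outward conormals $\eta_i\in\ft_\Z$. The conormals of the facets through any vertex form a basis of $\ft_\Z$. As in \cite{McD}, an equivariant symplectomorphism is allowed to reparametrize the torus.

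Karshon--Kessler--Pinsonnault \cite{KKP} proved that a symplectic $4$-manifold carries only finitely many toric structures. The subject of this note is the following stronger result, which is Theorem~1.2 of \cite{McD}.

\begin{thm}[Borisov--McDuff]\label{thm:fin}
Fix $n$, an evenly graded commutative ring $R$ of finite rank, and elements $[\om]\in R^2\otimes\R$, $c_1\in R^2$ and $c_2\in R^4$. Consider the $2n$-dimensional toric symplectic manifolds $M$ that admit a ring isomorphism $\Psi:H^*(M;\Z)\to R$ sending the symplectic class to $[\om]$ and $c_i(M)$ to $c_i$ for $i=1,2$. These manifolds fall into finitely many equivariant symplectomorphism classes.
\end{thm}

In particular, in every dimension a closed symplectic manifold has only finitely many toric structures.
\MS

\NI{\bf Earlier work.}
Borisov's idea, carried out in \cite[\S3.1]{McD}, is to bound the classes $x_i\in H^2(M;\Z)$ dual to the submanifolds $\Phi^{-1}(F_i)$. The Chern classes fix $\sum x_i$ and $\sum x_i^2$, and the Hodge index theorem for the pairing $\int_M xy\,\om^{n-2}$ turns this information into a bound. Holm--Kessler \cite{HK} use the same method for circle actions on $4$-manifolds. Elementary arguments are given in \cite[\S3.1]{McD} when $[\om]$ is integral, but they depend on the vertices of $\De$ being lattice points.

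The depth of the general proof lies in the Hodge index theorem. This may be taken from K\"ahler geometry, or from the Hodge--Riemann relations for simple polytopes due to McMullen \cite{McM} and Timorin \cite{Tim}. It is a sharp form of a case of the Alexandrov--Fenchel inequality, for which there are short proofs by spectral theory and induction on dimension \cite{SvH,CKMS}.
\MS

\NI{\bf A substitute for the Hodge index theorem.}
We keep Borisov's use of $\sum x_i$ and $\sum x_i^2$, but avoid all of these results. The hypotheses fix $\sum x_i^2$ as an element of $H^4$, so we may evaluate {\it any} linear function on it. We are therefore free to choose one for which positivity is visible. Define the {\it degree} $d:H^2(M;\R)\to\R$ by
$$
x\,[\om]^{n-1}=d(x)\,[\om]^n .
$$
Note that $d$ depends only on the cohomology ring and on $[\om]$.

\begin{prop}\label{prop:pos}
For every toric symplectic manifold $(M,\om,T)$ there is a linear function $L:H^4(M;\R)\to\R$ such that the quadratic form
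$$
Q(x):=L(x^2)+d(x)^2
$$
is positive definite on $H^2(M;\R)$.
\end{prop}

The statement also follows from the Hodge index theorem. What is new here is the explicit choice of $L$ and the resulting formula \eqref{eq:Q} for $Q$. The only computation needed is that a variance is the mean of the square minus the square of the mean.

\begin{rmk}
(i) The construction of $L$ is in the spirit of the description of homology classes by weighted fans in Fulton--Sturmfels \cite{FS}. For quadratic forms attached to two-dimensional weighted fans see Babaee--Huh \cite{BH}. No result from these papers is used.
\MS

\NI (ii) We do not reprove the Hodge index theorem, since we make no claim that $L$ is a multiple of $y\mapsto\int_M y\,\om^{n-2}$. Nor do we address the question, raised in \cite{McD}, of whether the Chern classes can be omitted from Theorem~\ref{thm:fin}.
\end{rmk}

\NI{\bf Organization of the paper.}
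In \S\ref{s:back} we list the standard facts that we use and recover $\De$ from the classes $x_i$. Proposition~\ref{prop:pos} is proved in \S\ref{ss:pos}, and Theorem~\ref{thm:fin} is deduced in \S\ref{ss:fin}.

\section{The polytope and the cohomology ring}\label{s:back}

We use the following three standard facts.
\MS

\NI{\bf (A)} (Delzant \cite{Del}.) Two toric symplectic manifolds are equivariantly symplectomorphic if their moment polytopes differ by an affine map whose linear part is an isomorphism of the lattices $\ft^*_\Z$.
\MS

\NI{\bf (B)} (See \cite[\S12.4, \S13.1]{CLS} and \cite{Gui}.) Let $x_i\in H^2(M;\Z)$ be Poincar\'e dual to the symplectic submanifold $\Phi^{-1}(F_i)$. The map $X_i\mapsto x_i$ identifies $H^*(M;\Z)$ with the quotient of $\Z[X_1,\dots,X_N]$ by the ideal generated by
$$
\sum_i\langle\eta_i,\xi\rangle X_i\quad(\xi\in\ft^*_\Z)
\qquad\text{and}\qquad
\prod_{i\in I}X_i\quad\Bigl(\bigcap_{i\in I}F_i=\emptyset\Bigr).
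$$
In particular $H^2(M;\Z)$ is free of rank $N-n$. The total Chern class is $\prod(1+x_i)$ and, with the usual normalization of $\Phi$, we have $[\om]=\sum\ka_ix_i$.
\MS

\NI{\bf (C)} (The normal fan; see \cite[\S2.3]{CLS}.) For a vertex $v$ of $\De$, let $C_v\subset\ft$ be the cone spanned by the $\eta_i$ with $v\in F_i$. These cones cover $\ft$, and $C_v\cap C_{v'}$ is spanned by the $\eta_i$ for which $F_i$ contains both $v$ and $v'$.
\MS

Since $\Phi^{-1}(F_i)$ has positive symplectic volume, (B) gives
\begin{equation}\label{eq:x}
d(x_i)>0,\qquad \sum x_i=c_1(M),\qquad \sum x_i^2=c_1(M)^2-2c_2(M).
\end{equation}
The next lemma is the familiar description of $\De$ as a slice of the positive orthant, which underlies Delzant's construction.

\begin{lemma}\label{le:det}
The classes $x_1,\dots,x_N$ and $[\om]$ determine $(M,\om,T)$ up to equivariant symplectomorphism.
\end{lemma}

\begin{proof}
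By (B), the injective affine map $\xi\mapsto\bigl(\ka_i-\langle\eta_i,\xi\rangle\bigr)_{i=1}^N$ takes $\De$ onto
$$
\bigl\{u\in\R^N_{\ge0}:\textstyle\sum u_ix_i=[\om]\bigr\},
$$
and its linear part takes $\ft^*_\Z$ onto $\{u\in\Z^N:\sum u_ix_i=0\}$. Now apply (A).
\end{proof}

\section{Finiteness}

\subsection{A sum of squares}\label{ss:pos}

Let $e_1,\dots,e_N$ be the standard basis of $\R^N$. Define $\pi:\R^N\to\ft$ by $\pi(e_i)=\eta_i$, and let $K:=\ker\pi$, a space of dimension $r:=N-n$.

Regard the $X_i$ as the coordinate functions on $\R^N$. The linear relations in (B) then span the space of linear functions that vanish on $K$. Hence $H^2(M;\R)=K^*$, while $H^4(M;\R)$ is the space of quadratic forms on $K$ modulo the span of the forms $X_iX_j$ with $F_i\cap F_j=\emptyset$. Applying $d$ to the linear relations shows that the vector
$$
m=(m_1,\dots,m_N):=\bigl(d(x_1),\dots,d(x_N)\bigr)
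$$
lies in $K$. Thus $d(x)=x(m)$ for all $x\in K^*$.

For each vertex $v$, let $E_v\subset\R^N$ be the span of the $e_i$ with $v\in F_i$. Then $\pi$ maps $E_v$ isomorphically to $\ft$, taking the nonnegative vectors in $E_v$ onto $C_v$. By (C), the inverses of these maps on the cones $C_v$ fit together to give a piecewise linear map
$$
s:\ft\to\R^N,\qquad \pi\circ s={\rm id},\qquad s(C_v)\subset E_v .
$$

\NI{\bf Proof of Proposition~\ref{prop:pos}.}
Number the facets so that $F_{r+1},\dots,F_N$ meet at a vertex $v_0$, and write $m=z_0+z_1+\dots+z_r$, where
$$
z_0:=\sum_{i>r}m_ie_i,\qquad z_a:=m_ae_a\quad(1\le a\le r).
$$
Each $z_a$ is a nonnegative vector in some $E_v$, so that $s(\pi z_a)=z_a$. For $0\le a<b\le r$, lift the segment from $\pi z_a$ to $\pi z_b$ to the path
$$
\ga_{ab}(t):=s\bigl((1-t)\,\pi z_a+t\,\pi z_b\bigr),\qquad 0\le t\le1 .
$$
This path runs from $z_a$ to $z_b$ in finitely many linear pieces, each lying in some $E_v$. So its velocity $\dot\ga_{ab}$ is a step function with values in $\bigcup_vE_v$ and with mean $z_b-z_a$. Since $\pi\dot\ga_{ab}=\pi(z_b-z_a)$, the deviation from the mean,
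$$
w_{ab}(t):=\dot\ga_{ab}(t)-(z_b-z_a),
$$
lies in $K$. For a quadratic form $G$ on $K$ we define
$$
L(G):=\sum_{a<b}\int_0^1G\bigl(w_{ab}(t)\bigr)\,dt\;-\;G(m).
$$

We first check that $L$ descends to $H^4(M;\R)$. Let $G=X_iX_j$, where $F_i\cap F_j=\emptyset$. As a form on $\R^N$, it vanishes on every $E_v$, and hence on $\dot\ga_{ab}$ and on each $z_a$. The variance identity therefore gives
\begin{align*}
\int_0^1G(w_{ab})\,dt&=\int_0^1G(\dot\ga_{ab})\,dt-G(z_b-z_a)\\
&=X_i(z_a)X_j(z_b)+X_i(z_b)X_j(z_a).
\end{align*}
Summing over $a<b$ and adding the zero terms $X_i(z_a)X_j(z_a)$, we obtain $X_i(m)X_j(m)=G(m)$. Thus $L(G)=0$, as required.

Now take $G=x^2$, where $x\in H^2(M;\R)=K^*$. The definition of $L$ reads
\begin{equation}\label{eq:Q}
Q(x)=L(x^2)+d(x)^2=\sum_{a<b}\int_0^1x\bigl(w_{ab}(t)\bigr)^2\,dt\;\ge\;0 .
\end{equation}

It remains to see that $Q(x)=0$ forces $x=0$. Because all $m_i>0$, the point $\pi z_0$ is interior to $C_{v_0}$. So for each $b=1,\dots,r$ the first piece of $\ga_{0b}$ lies in $E_{v_0}$, and on this piece $w_{0b}$ is a constant vector in $-m_be_b+E_{v_0}$. Since $E_{v_0}$ is spanned by $e_{r+1},\dots,e_N$, these $r$ vectors are linearly independent, and so form a basis of $K$. If $Q(x)=0$, then $x$ vanishes on each of them by \eqref{eq:Q}. Hence $x=0$.\hfill$\Box$

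\begin{example}
Let $M=S^2\times S^2$ with $\eta_3=-\eta_1$ and $\eta_4=-\eta_2$, so that $m=(m_1,m_2,m_1,m_2)$. Then $w_{12}=0$. For $b=1,2$ the function $w_{0b}$ equals $-m_b(e_b+e_{b+2})$ when $t<\frac12$, and $m_b(e_b+e_{b+2})$ when $t>\frac12$. Hence for $x=\alpha x_1+\beta x_2$ we find
$$
Q(x)=m_1^2\alpha^2+m_2^2\beta^2=d(x)^2-m_1m_2\int_Mx^2 .
$$
\end{example}

\subsection{Bounding the facet classes}\label{ss:fin}

Proposition~\ref{prop:pos} is applied to just one manifold. The resulting form then controls all the others.
\MS

\NI{\bf Proof of Theorem~\ref{thm:fin}.}
We may assume that some manifold $M_0$ satisfies the hypotheses, and identify $R$ with $H^*(M_0;\Z)$. Let $d$, $L$ and $Q$ be the functions provided by Proposition~\ref{prop:pos} for $M_0$.

Let $M$ be any manifold as in the theorem, with graded\footnote{It makes no difference whether $\Psi$ is required to preserve degrees. By (B), the $k$th power of the nilradical of $H^*(M;\Z)$ is $H^{\ge2k}(M;\Z)$, and similarly for $M_0$. So any ring isomorphism $H^*(M;\Z)\to H^*(M_0;\Z)$ preserves these filtrations. The associated graded isomorphism still matches up the symplectic and Chern classes.} isomorphism $\Psi$. Its polytope has $N=n+{\rm rank}\,R^2$ facets. Put $y_i:=\Psi(x_i)\in R^2$. Because $\Psi$ preserves the symplectic class it preserves $d$, and so \eqref{eq:x} becomes
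$$
d(y_i)>0,\qquad\sum y_i=c_1,\qquad\sum y_i^2=c_1^2-2c_2 .
$$
Therefore
$$
\sum_{i=1}^NQ(y_i)=L(c_1^2-2c_2)+\sum_{i=1}^Nd(y_i)^2\;\le\;L(c_1^2-2c_2)+d(c_1)^2 .
$$
The right hand side does not depend on $M$. Since $Q$ is positive definite and $R^2$ is a lattice in $R^2\otimes\R$, there are only finitely many possible tuples $(y_1,\dots,y_N)$. By Lemma~\ref{le:det}, two manifolds that give the same tuple are equivariantly symplectomorphic.\hfill$\Box$

\begin{rmk}
The symplectic form entered \S\ref{ss:pos} only through the positive vector $m\in K$. Hence Proposition~\ref{prop:pos} holds, with the same proof, for every smooth complete toric variety, projective or not, and every linear function $d$ on $H^2$ that is positive on the invariant prime divisors.
\end{rmk}

\end{document}
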